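\documentclass[a4paper, 11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs,array}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cosun}[1]{\overline{S_{#1}}}
\newcommand{\cosunp}[1]{(\overline{S_{#1}})^{+}}
\newcommand{\netstar}{\ensuremath{\mathrm{net}^{\star}}}

\title{Characterization of Split Circular-arc Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cao, Derbisz, and Krawczyk [arXiv 2024] determined the minimal split graphs that are not circular-arc graphs, and those that are not Helly circular-arc graphs.
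  Their proof passes through an auxiliary interval graph and requires a long case analysis.
  We give a short proof of both characterizations, including the minimality of the listed graphs.
  It works directly with circular orderings of the independent set and assumes no earlier result.
  Its first step is a one-page proof of the known description of the obstructions to the circular-ones property.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{circular-arc graph} is the intersection graph of finitely many arcs of a circle, and these arcs form a \emph{model} of the graph.
If there is a model in which the arcs of each clique have a common point, then the graph is a \emph{Helly circular-arc graph}.
Both classes are closed under vertex deletion, so each is determined by the minimal graphs outside it.

For interval graphs, the minimal graphs were found by Lekkerkerker and Boland~\cite{lb}.
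The question for circular-arc graphs dates from the same decade~\cite{klee} and has proved much harder.
Among chordal graphs, Bonomo et al.~\cite{bonomo} settled the claw-free case, and Francis et al.~\cite{francis} the case of independence number at most four.
Joeris et al.~\cite{joeris} determined which circular-arc graphs have Helly models.
Cao, Derbisz, and Krawczyk~\cite{cdk} gave the complete answer for \emph{split graphs}, the graphs that have a \emph{split partition}~$K\uplus S$ into a clique~$K$ and an independent set~$S$.

The proof in~\cite{cdk} applies McConnell's flipping~\cite{mcconnell} to obtain an auxiliary graph, which must have an interval model of a special kind.
It relies on normalized models, the theorem of Lekkerkerker and Boland, the uniqueness of clique paths~\cite{hsu}, and Gimbel's theorem on end vertices~\cite{gimbel}.
A modular decomposition argument produces seven types of annotated obstructions in addition to the non-interval graphs, and all of them are then translated back case by case.
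Cao and Krawczyk~\cite{ck2,ck3} later extended this method to chordal graphs.

We prove the result of~\cite{cdk} without any of these tools.
The arcs for~$S$ are disjoint, and we keep track only of their order around the circle.
Call a circular ordering of~$S$ \emph{admissible} if $N(v)\cap S$ is consecutive in it for every~$v\in K$.
The ordering \emph{separates} two vertices~$u,v\in K$ if there are four vertices~$a,p,b,q\in S$, in this circular order, such that $a\in N(u)$, $b\in N(v)$, and $p,q\notin N(u)\cup N(v)$.
Let $G^{+}$ be obtained from~$G$ by adding to~$S$ a new vertex~$s$ with~$N(s)=K$.

\begin{proposition}\label{prop:models}
  Let $K\uplus S$ be a split partition of a graph~$G$.
  \begin{enumerate}[i)]
  \item If $G$ is a circular-arc graph, then it has an admissible ordering that separates no pair.
  \item The converse holds if every vertex of~$K$ has a neighbor in~$S$.
  \item If $G^{+}$ has an admissible ordering, then $G$ is a Helly circular-arc graph.
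  \end{enumerate}
\end{proposition}

We say that a vertex~$v\in K$ \emph{sees} a set~$X\subseteq S$ if $N(v)\cap S=X$, and \emph{misses}~$X$ if $S\setminus N(v)=X$.
Both words always refer to equality.
Table~\ref{tab:graphs} describes the graphs of~\cite{cdk} in these terms.
The graph~$\cosun{k}$ is the complement of the $k$-sun.
In particular, $\cosun{3}$ is the \emph{net}, a triangle with a pendant vertex at each corner; adding an isolated vertex to it gives~\netstar.
Let
\begin{align*}
  \cF_{1} &= \{\cosun{k} \mid k\ge 3\},\\
  \cF_{2} &= \{L, T\}\cup\{S^{1}_{k}, S^{2}_{k} \mid k\ge 2\},\\
  \cF_{3} &= \{\netstar, W\}\cup\{\cosunp{k} \mid k\ge 3\}.
\end{align*}
Every graph in~$\cF_{3}$ is a graph in~$\cF_{1}$ with one vertex added; note that $W-z$ is isomorphic to~$\cosun{4}$.

\begin{table}[ht]
  \centering\small
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{lll}
    \toprule
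    graph & independent set & clique vertices\\
    \midrule
    $\cosun{k}$ & $w_{1},\ldots,w_{k}=w_{0}$
      & $v_{i}$ misses $\{w_{i-1},w_{i}\}$ for $1\le i\le k$\\
    $S^{1}_{k}$ & $w_{0},\ldots,w_{k},z$
      & $v_{i}$ misses $\{w_{i-1},w_{i}\}$ for $1\le i\le k$; $u$ sees $\{w_{0},w_{k}\}$\\
    $S^{2}_{k}$ & $w_{0},\ldots,w_{k},z$
      & $v_{i}$ misses $\{w_{i-1},w_{i}\}$ for $1\le i\le k$; $u$ sees $\{w_{0}\}$; $u'$ sees $\{w_{k}\}$\\
    $L$ & $a_{1},a_{2},a_{3},b_{1},b_{2},b_{3}$
      & $v_{i}$ misses $\{a_{i},b_{i}\}$ for $i=1,2,3$; $u$ misses $\{a_{1},a_{2},a_{3}\}$\\
    $T$ & $a_{1},a_{2},a_{3},b_{1},b_{2}$
      & $v_{i}$ misses $\{a_{i},b_{i}\}$ for $i=1,2$; $v_{3}$ sees $\{a_{3}\}$; $u$ misses $\{a_{1},a_{2},a_{3}\}$\\
    $W$ & $w_{1},\ldots,w_{4}=w_{0}$, $z$
      & $v_{i}$ misses $\{w_{i-1},w_{i}\}$ for $i=1,3$ and sees it for $i=2,4$\\
    \bottomrule
  \end{tabular}
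  \caption{The forbidden graphs. In~\cite{cdk}, the graphs $L$, $T$, and~$W$ are Figures~7a, 7b, and~6b.}
  \label{tab:graphs}
\end{table}

\begin{theorem}[\cite{cdk}]\label{thm:main}
  The minimal split graphs that are not Helly circular-arc graphs are exactly those in~$\cF_{1}\cup\cF_{2}$.
  The minimal split graphs that are not circular-arc graphs are exactly those in~$\cF_{2}\cup\cF_{3}$.
\end{theorem}

Thus $\cF_{1}$, $\cF_{2}$, and~$\cF_{3}$ are the ``regions'' 1, 2, and~3 of~\cite{cdk}, and this statement covers Theorems~1.4 and~3.5 there.

The proof has three steps.
First, there are only two obstructions to an admissible ordering, which we call rings and prisms (Theorem~\ref{thm:order}).
Second, each of them contains a graph in~$\cF_{2}\cup\cF_{3}$ (Lemma~\ref{lem:translate}).
Applied to~$G^{+}$, these two steps settle the Helly case, and leave only the graphs that contain some~$\cosun{k}$.
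Third, if such a graph has no induced subgraph in~$\cF_{2}\cup\cF_{3}$, then \emph{every} admissible ordering yields a model (Lemma~\ref{lem:key}).
This is the main saving, because we never have to search for a special representation.

The statement in the first step is known.
Admissibility is Tucker's circular-ones property~\cite{tucker71} for the $K\times S$ adjacency matrix, and Safe~\cite{safe} derived its obstructions from Tucker's theorem on consecutive ones~\cite{tucker72}.
We prove it directly by induction.
Excluding rings of length three is the weak compatibility of Bandelt and Dress~\cite{bd}, and divide and conquer was used to test for consecutive ones by Annexstein and Swaminathan~\cite{as}.
The use of~$G^{+}$ for the Helly case is taken from~\cite{cdk}.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, $N(v)$ is the set of neighbors of~$v$, and $N[v]=N(v)\cup\{v\}$.
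A graph \emph{contains}~$F$ if it has an induced subgraph isomorphic to~$F$.
Throughout, $G$ has a fixed split partition~$K\uplus S$, which its induced subgraphs inherit.
For~$X\subseteq S$ we write $X^{c}=S\setminus X$.
We write circular orderings as sequences.
The sets~$\emptyset$ and~$S$ count as consecutive, so $X$ is consecutive if and only if $X^{c}$ is.
Arcs are closed, and may be the whole circle.\footnote{This changes neither class: from such an arc one can remove a short open piece away from all endpoints.}

\begin{proof}[Proof of Proposition~\ref{prop:models}]
  (i) Order~$S$ as its arcs appear in a model, and let $a,p,b,q\in S$ be in this circular order.
  Removing the arcs for~$p$ and~$q$ cuts the circle into two parts, one containing the arc for~$a$ and the other the arc for~$b$.
  The arc for a vertex of~$K$ adjacent to neither~$p$ nor~$q$ lies in one part.
  Hence such a vertex is not adjacent to both $a$ and~$b$, and the ordering is admissible.
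  Likewise, a separated pair would have disjoint arcs, although $K$ is a clique.

  (ii) Divide the circle into $|S|$ closed arcs with disjoint interiors, called \emph{cells}, and assign them to the vertices of~$S$ in the given order.
  Represent~$w\in S$ by an arc in the interior of its cell, and $v\in K$ by the union of the cells of~$N(v)\cap S$, which is a nonempty arc.
  Every pair involving a vertex of~$S$ is represented correctly.
  If the arcs for $u,v\in K$ were disjoint, then each of the two gaps between them would contain the interior of a cell, and $u$ and~$v$ would be separated.

  (iii) Apply the same construction to~$G^{+}$.
  All arcs for~$K$ contain the cell of~$s$, so we obtain a model.
  Every clique lies in~$N[w]$ for some~$w\in S\cup\{s\}$, and then all its arcs contain the arc for~$w$.
\end{proof}

The next observation tells us how the listed graphs can sit in~$G$; cf.~\cite[Lemma~2.4]{cdk}.

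\begin{proposition}\label{prop:unique}
  Let $F\in\cF_{1}\cup\cF_{2}$.
  Every induced copy of~$F$ in~$G$ has its clique in~$K$ and its independent set in~$S$.
  If $G^{+}$ contains~$F$, then so does~$G$.
\end{proposition}
\begin{proof}
  Let $C\uplus I$ be the split partition of the copy given by Table~\ref{tab:graphs}.
  Every vertex of~$C$ has a neighbor in~$I$, and no vertex of~$I$ is adjacent to all of~$C$.
  Suppose that $v\in C\cap S$, and let $w\in I$ be a neighbor of~$v$.
  Then $(C\setminus\{v\})\cup\{w\}\subseteq N(v)\subseteq K$, so $w$ is adjacent to all of~$C$, a contradiction.
  Thus $C\subseteq K$, and consequently $I\subseteq S$.
  The same applies to a copy in~$G^{+}$, which therefore avoids~$s$, because $s$ is adjacent to all of~$C$.
\end{proof}

\section{Split graphs that are not Helly circular-arc graphs}\label{sec:hcag}

\subsection{Forbidden configurations}

Admissibility does not depend on whether a vertex sees a set or misses it, and we define the obstructions accordingly.
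\begin{itemize}
\item A \emph{ring} of length~$k\ge 3$ has independent set $\{w_{1},\ldots,w_{k},z\}$ and clique $\{v_{1},\ldots,v_{k}\}$.
  Each~$v_{i}$ sees or misses its \emph{pair} $\{w_{i-1},w_{i}\}$, where $w_{0}=w_{k}$.
\item A \emph{prism} has independent set $\{a_{1},a_{2},a_{3},b_{1},b_{2},b_{3}\}$ and clique $\{u,v_{1},v_{2},v_{3}\}$.
  Each~$v_{i}$ sees or misses its \emph{pair} $\{a_{i},b_{i}\}$, and $u$ sees or misses $\{a_{1},a_{2},a_{3}\}$.
\end{itemize}
A \emph{forbidden configuration} of~$G$ is an induced ring or prism with its clique in~$K$ and its independent set in~$S$.

\begin{proposition}\label{prop:configurations}
  A ring or a prism has no admissible ordering, but it has one after any vertex is deleted.
\end{proposition}
\begin{proof}
  In an admissible ordering, the two vertices of each pair are next to each other.
  In a ring, this closes the circle without~$z$.
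  In a prism, $\{a_{1},a_{2},a_{3}\}$ is consecutive, and its middle vertex~$a_{i}$ cannot be next to~$b_{i}$.

  For a ring, insert~$z$ between $w_{i-1}$ and~$w_{i}$ in $w_{1}\cdots w_{k}$.
  This ordering becomes admissible when one of $v_{i}$, $w_{i}$, and~$z$ is deleted.
  For a prism, $b_{1}a_{1}a_{3}a_{2}b_{2}b_{3}$ becomes admissible when one of $v_{3}$, $a_{3}$, and~$b_{3}$ is deleted, and $a_{1}b_{1}a_{2}b_{2}a_{3}b_{3}$ when $u$ is deleted.
  The other vertices are handled by permuting the indices.
\end{proof}

\begin{theorem}[\cite{tucker72,safe}]\label{thm:order}
  If $G$ has no forbidden configuration, then it has an admissible ordering.
\end{theorem}
\begin{proof}
  Call a subset of~$S$ a \emph{side} if some vertex of~$K$ sees or misses it.
  The complement of a side is a side, and we have to make all sides consecutive.
  We use induction on~$|S|$.
  Whenever we exhibit a ring or prism below, the named sides cut the chosen vertices of~$S$ in different ways, and so come from different vertices of~$K$.

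  \smallskip
  \emph{Case 1: every side~$X$ has $|X|\le 2$ or $|X^{c}|\le 2$.}
  Only the sides of size two matter.
  Regard them as the edges of a graph on~$S$.
  If a vertex~$z$ has three neighbors in this graph, then the complements of these three edges give a ring of length three.
  A cycle that avoids some vertex~$z$ also gives a ring.
  Hence the graph is a single cycle or a disjoint union of paths.
  We order~$S$ along the cycle, or along the paths one after another.

  \smallskip
  \emph{Case 2: some side~$X$ has $|X|\ge 3$ and $|X^{c}|\ge 3$.}
  Call $X$ and~$X^{c}$ the \emph{halves}.
  A side~$Y$ is \emph{crossing} if each of $Y$ and~$Y^{c}$ meets both halves.
  Two sides are \emph{nested} on a half if their intersections with it are comparable by inclusion.

  \smallskip
  \noindent\textbf{Claim.}
  There is a family~$\cY$, consisting of one side from each complementary pair of crossing sides, whose members are pairwise nested on both halves.
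  \smallskip

  Let $Y$ and~$Z$ be crossing sides, and $H$ a half.
  \begin{enumerate}[(a)]
  \item \emph{On~$H$, the side~$Y$ is nested with at most one of $Z$ and~$Z^{c}$.}
    Indeed, a nonempty proper subset of~$H$ cannot be comparable with both parts of a partition of~$H$ into two nonempty sets.
  \item \emph{If $Y$ and~$Z$ are not nested on~$H$, then $Y$ and~$Z^{c}$ are nested on~$H^{c}$.}
    Otherwise, there are $p\in Y\setminus Z$ and $q\in Z\setminus Y$ in~$H$, and $r\in Y\cap Z$ and $z\notin Y\cup Z$ in~$H^{c}$.
    The sides $H$, $Y$, and~$Z$ meet $\{p,q,r,z\}$ in $\{p,q\}$, $\{p,r\}$, and $\{q,r\}$, which gives a ring.
  \end{enumerate}
  If $Y$ and~$Z$ are not nested on one half, then applying (b), (a), and (b) in turn shows that they are nested on neither half, while $Y$ and~$Z^{c}$ are nested on both.

  The claim is trivial if no side is crossing.
  Otherwise, fix a crossing side~$Y_{3}$, and let $\cY$ consist of the crossing sides nested with~$Y_{3}$ on both halves.
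  By the above, $\cY$ has exactly one side from each complementary pair.
  Suppose that $Y_{1},Y_{2}\in\cY$ violate the claim; then they are nested on neither half.
  Thus, on each half, $Y_{3}$ contains both of them or is contained in both.
  After complementing all three sides if necessary, $Y_{3}$ contains both on~$X$.
  Take $a_{3}\in X\setminus Y_{3}$, and for $\{i,j\}=\{1,2\}$ take
  \[
    a_{i}\in X\cap (Y_{i}\setminus Y_{j})
    \quad\text{and}\quad
    b_{i}\in X^{c}\cap (Y_{i}\setminus Y_{j}).
  \]
  If $Y_{3}$ contains both on~$X^{c}$ as well, take $b_{3}\in X^{c}\setminus Y_{3}$.
  Then $X$, $Y_{1}$, $Y_{2}$, and~$Y_{3}^{c}$ give a prism on these six vertices.
  Otherwise $b_{1},b_{2}\notin Y_{3}$.
  Then $Y_{1}$, $X^{c}$, $Y_{2}$, and~$Y_{3}$ meet $\{a_{1},b_{1},b_{2},a_{2},a_{3}\}$ in $\{a_{1},b_{1}\}$, $\{b_{1},b_{2}\}$, $\{b_{2},a_{2}\}$, and $\{a_{2},a_{1}\}$, which gives a ring with $z=a_{3}$.
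  The claim follows.

  We now order the halves separately.
  The members of~$\cY$ meet~$X^{c}$ in a chain of nonempty proper subsets.
  Hence there are distinct $x,y\in X^{c}$ such that every member of~$\cY$ contains~$x$ but not~$y$.
  As $|X|+2<|S|$, the subgraph induced by $K\cup X\cup\{x,y\}$ has an admissible ordering.
  Since $X$ is consecutive in it, we can read it as $x\,x_{1}\cdots x_{m}\,y$.
  In the sequence $x_{1}\cdots x_{m}$, every side contained in~$X$ is an interval, and $Y\cap X$ is a prefix for every~$Y\in\cY$.
  By symmetry, $X^{c}$ can be listed as $x'_{1}\cdots x'_{n}$ with the corresponding properties.
  In the ordering
  \[
    x_{m}\cdots x_{1}\,x'_{1}\cdots x'_{n},
  \]
  all members of~$\cY$ and all sides contained in a half are consecutive.
  Every other side is the complement of one of these.
\end{proof}

\subsection{Forbidden induced subgraphs}

\begin{lemma}\label{lem:translate}
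  Every ring and every prism contains a graph in~$\cF_{2}\cup\cF_{3}$.
\end{lemma}
\begin{proof}
  Call~$v_{i}$ \emph{small} if it sees its pair and \emph{large} otherwise.
  Let $t$ be the number of small vertices.

  \emph{Prism.}
  By exchanging the names $a$ and~$b$, we may assume that $u$ misses $\{a_{1},a_{2},a_{3}\}$.
  If $t=0$, the prism is~$L$.
  If $t=1$, say $v_{3}$ is small, then deleting~$b_{3}$ leaves~$T$.
  If $t\ge 2$, say $v_{1}$ and~$v_{2}$ are small, then $\{v_{1},v_{2},u,a_{1},a_{2},b_{3},a_{3}\}$ induces~\netstar.

  \emph{Ring.}
  It is $\cosunp{k}$ if $t=0$, and $S^{1}_{k-1}$ if $t=1$.

  Suppose that $t=k$.
  If $k\ge 5$, then $\{v_{1},v_{2},v_{4},w_{0},w_{2},w_{3},z\}$ induces~\netstar.
  Otherwise, take the clique and the vertices $w_{1},z,w_{3},w_{2}$, in the roles of $w_{0},w_{1},w_{2},z$ of Table~\ref{tab:graphs}.
  They induce $S^{1}_{2}$ if $k=3$, and $S^{2}_{2}$ if $k=4$.

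  Finally, suppose that $2\le t<k$.
  Rotate the indices so that $v_{1},\ldots,v_{r}$ is a longest cyclic run of large vertices.
  Then $1\le r\le k-2$, and $v_{k}$ and~$v_{r+1}$ are small.
  The set
  \[
    \{v_{k},v_{1},\ldots,v_{r+1}\}\cup\{w_{0},\ldots,w_{r},z\}
  \]
  induces $S^{2}_{r}$ if $r\ge 2$.
  So let $r=1$, in which case it induces a net.
  A third small vertex would be adjacent to none of $w_{0}$, $w_{1}$, and~$z$, and would extend this net to~$\cosunp{3}$.
  We are left with $t=2$ and $r=1$, which force $k\le 4$.
  If $k=3$, then $w_{2}$ is adjacent to the whole clique, and the ring is~$\cosunp{3}$.
  If $k=4$, the ring is~$W$.
\end{proof}

Together with Theorem~\ref{thm:order}, this gives the following.

\begin{corollary}\label{cor:order}
  If $G$ contains no graph in~$\cF_{2}\cup\cF_{3}$, then it has an admissible ordering.
\end{corollary}

We can now prove the first half of Theorem~\ref{thm:main}.

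\begin{theorem}\label{thm:hcag}
  A split graph that contains no graph in~$\cF_{1}\cup\cF_{2}$ is a Helly circular-arc graph.
  Each graph in~$\cF_{1}\cup\cF_{2}$ is a minimal graph that is not a Helly circular-arc graph, and no graph in~$\cF_{2}$ is a circular-arc graph.
\end{theorem}
\begin{proof}
  If $G$ contains no graph in~$\cF_{1}\cup\cF_{2}$, then neither does~$G^{+}$, by Proposition~\ref{prop:unique}.
  Nor does $G^{+}$ contain a graph in~$\cF_{3}$, since each of those contains one in~$\cF_{1}$.
  By Corollary~\ref{cor:order} and Proposition~\ref{prop:models}(iii), $G$ is a Helly circular-arc graph.

  We use Proposition~\ref{prop:models}(i) to rule out models.
  The rings $S^{1}_{k}$ and~$\cosunp{k}$ and the prism~$L$ have no admissible ordering.
  Up to reversal, the only admissible ordering of~$S^{2}_{k}$ is $w_{0}\cdots w_{k}z$, in which $w_{1}$ and~$z$ separate $u$ from~$u'$.
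  The only one of~$T$ is $a_{1}b_{1}b_{2}a_{2}a_{3}$, in which $a_{1}$ and~$a_{2}$ separate $u$ from~$v_{3}$.
  So none of these graphs is a circular-arc graph.
  In a Helly model of~$\cosun{k}$, a point common to the arcs for $v_{1},\ldots,v_{k}$ would lie in no other arc.
  A short arc around this point would then complete a model of~$\cosunp{k}$, which is impossible.

  For minimality, let $x$ be a vertex of $F\in\cF_{1}\cup\cF_{2}$.
  By Proposition~\ref{prop:models}(iii), it suffices to find an admissible ordering of $F^{+}-x$.
  Proposition~\ref{prop:configurations} provides one in three cases: $\cosunp{k}$ is a ring with $z=s$; the graph $(S^{2}_{k})^{+}$ is a ring whose pairs form the cycle $w_{0}\cdots w_{k}s$; and $T^{+}$ is a prism with $b_{3}=s$.
  For~$L$, append~$s$ to the orderings in the proof of that proposition.
  For~$S^{1}_{k}$, use $w_{0}\cdots w_{i-1}\,z\,w_{i}\cdots w_{k}\,s$ (with $x$ omitted) if $x\in\{v_{i},w_{i-1},w_{i},z\}$, and $w_{0}\cdots w_{k}\,z\,s$ if $x=u$.
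\end{proof}

\section{Split graphs that are not circular-arc graphs}\label{sec:cag}

It remains to deal with separated pairs.
By Theorem~\ref{thm:hcag}, we need to do so only in graphs that contain some~$\cosun{k}$.

\begin{lemma}\label{lem:key}
  Suppose that every vertex of~$K$ has a neighbor in~$S$, and that $G$ contains a graph in~$\cF_{1}$ but none in~$\cF_{2}\cup\cF_{3}$.
  Then no admissible ordering separates a pair.
\end{lemma}
\begin{proof}
  Suppose that an admissible ordering separates $u$ and~$v$.
  Let $A=N(u)\cap S$ and $B=N(v)\cap S$, and choose the separated pair so that $|A|+|B|$ is minimum.
  The ordering consists of four nonempty consecutive blocks $A,P,B,Q$, in this order.
  We first show that
  \begin{equation}\label{eq:cover}\tag{$*$}
    \text{for all $a\in A$ and $b\in B$, every vertex of $K$ is adjacent to $a$ or $b$.}
  \end{equation}
  Suppose that $x\in K$ is adjacent to neither.
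  As $N(x)\cap S$ is consecutive, it is disjoint from $P$ or~$Q$, say from~$Q$.
  If $x$ has a neighbor~$p\in P$, then $\{u,v,x,a,b,p\}$ and any vertex of~$Q$ induce~\netstar.
  Otherwise, $N(x)\cap S$ is a nonempty proper subset of~$A$ or of~$B$.
  Then $x$ can replace $u$ or~$v$, contrary to the choice of the pair.
  This proves~\eqref{eq:cover}.

  Take an induced~$\cosun{k}$, labeled as in Table~\ref{tab:graphs}.
  By Proposition~\ref{prop:unique}, all~$v_{i}$ are in~$K$ and all~$w_{i}$ are in~$S$.
  Some~$w_{i}$ belongs to~$A$: otherwise $u$ is not among the~$v_{i}$, and it extends the copy to~$\cosunp{k}$.
  Likewise, some~$w_{i}$ belongs to~$B$.
  By~\eqref{eq:cover} applied to~$v_{i}$, no pair $\{w_{i-1},w_{i}\}$ meets both $A$ and~$B$.
  Thus, the cyclic sequence $w_{1}\cdots w_{k}$ visits $P\cup Q$ on its way from $A$ to~$B$, and again on its way back.
  After rotating the indices, there are $2\le r<j<k$ such that
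  \[
    w_{0}\in A,\qquad w_{r}\in B,\qquad w_{1},\ldots,w_{r-1},w_{j}\notin A\cup B.
  \]
  Then $\{u,v,v_{1},\ldots,v_{r}\}\cup\{w_{0},\ldots,w_{r},w_{j}\}$ induces~$S^{2}_{r}$, with $u'=v$ and $z=w_{j}$, a contradiction.
\end{proof}

The following completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:cag}
  A split graph that contains no graph in~$\cF_{2}\cup\cF_{3}$ is a circular-arc graph.
  Each graph in~$\cF_{2}\cup\cF_{3}$ is a minimal graph that is not a circular-arc graph.
\end{theorem}
\begin{proof}
  Let $G$ contain no graph in~$\cF_{2}\cup\cF_{3}$.
  By Theorem~\ref{thm:hcag}, we may assume that it contains one in~$\cF_{1}$.
  Choose the split partition with $S$ as large as possible, so that every vertex of~$K$ has a neighbor in~$S$.
  There is an admissible ordering by Corollary~\ref{cor:order}, and it separates no pair by Lemma~\ref{lem:key}.
  Proposition~\ref{prop:models}(ii) gives a model.

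  For~$\cF_{2}$, the second assertion follows from Theorem~\ref{thm:hcag}.

  The graphs $W$ and~$\cosunp{k}$ are rings, and hence not circular-arc graphs.
  In both, each clique vertex has at least two neighbors in the independent set, and two clique vertices have at most one common non-neighbor.
  So after any vertex is deleted, every clique vertex still has a neighbor in the independent set, and no pair can be separated.
  Propositions~\ref{prop:configurations} and~\ref{prop:models}(ii) then give a model.

  Finally, a circular ordering of the four independent vertices of~\netstar{} has the form $a\,p\,b\,q$ with $q$ isolated, and it separates the neighbors of $a$ and~$b$.
  Thus \netstar{} is not a circular-arc graph.
  It is minimal by the first assertion, since no graph in~$\cF_{2}\cup\cF_{3}$ has fewer than seven vertices.
\end{proof}

\appendix
\section{A remark on certifying recognition}

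Like the proof in~\cite{cdk}, ours gives a polynomial-time algorithm that returns a model or a minimal forbidden induced subgraph of a split graph.
The proof of Theorem~\ref{thm:order} is a recursion that finds an admissible ordering or a forbidden configuration.
In Case~2, the quantity $|S|-4$ is divided between the two subproblems as $|X|-2$ and $|X^{c}|-2$.
Both are positive, so there are $O(|S|)$ calls, each taking polynomial time.

Choose the split partition as in Theorem~\ref{thm:cag}, and run the recursion on~$G^{+}$.
We obtain a Helly model of~$G$ or, by Lemma~\ref{lem:translate} and Proposition~\ref{prop:unique}, an induced subgraph of~$G$ in~$\cF_{1}\cup\cF_{2}$.
If this subgraph is in~$\cF_{1}$, run the recursion on~$G$.
A forbidden configuration leads to a graph in~$\cF_{2}\cup\cF_{3}$ by Lemma~\ref{lem:translate}, and so does a separated pair by the proof of Lemma~\ref{lem:key}.
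If neither occurs, Proposition~\ref{prop:models}(ii) produces a model.

\end{document}
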